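\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}

\newcommand{\W}{\mathbb W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\maV}{\mathcal V}
\newcommand{\maS}{\mathcal S}
\newcommand{\pr}[1]{\mathbb P\left[#1\right]}
\newcommand{\esp}[1]{\mathbb E\left[#1\right]}

\begin{document}
\title{On the backwards coupling of stochastic matching,\\ without sub-additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moyal, Bu\v{s}i\'c and Mairesse showed that a stable general stochastic matching model couples from the past with a unique stationary state, provided that its matching policy is sub-additive. We give a short, self-contained proof of their theorem. It rests on one explicit word of arrivals, which empties all even buffers up to a given size, whichever matches the policy selects. Sub-additivity plays no role, so the theorem holds for every admissible policy.
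\end{abstract}

\section{Introduction}

In the general stochastic matching model of Mairesse and Moyal \cite{MaiMoy16}, items of random classes arrive one at a time and depart in compatible pairs. A graph on the set of classes says which pairs are compatible, and a matching policy arbitrates when a newcomer has several possible partners. The model is the non-bipartite counterpart of the one in \cite{CKW09}. Under `First Come, First Matched' its stationary law has a product form \cite{MBM21}. For other policies, one may try to build the steady state by starting the system ever further in the past, following Loynes \cite{Loynes62}, Borovkov and Foss \cite{BF92}, and Propp and Wilson \cite{PW96}. This was done for bipartite models in \cite{ABMW18,MBM18}.

For general graphs, the main result of Moyal, Bu\v{s}i\'c and Mairesse \cite[Theorem 1]{MBM23} is that this scheme couples with a unique stationary state if the model is stable and the policy is \emph{sub-additive}. The latter means that a concatenation of two inputs leaves no more unmatched items than the two inputs do separately, in total. Their proof builds an \emph{erasing word} for each buffer content, by a case analysis for two items followed by an induction based on sub-additivity. It then uses sub-additivity again to control pairs of trajectories along successive regeneration times, and concludes by a renovation theorem and a separate forward coupling argument.

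In this work we erase all buffers up to a given size at once. A long run of arrivals of one class removes every item compatible with that class, and the policy cannot prevent it. One such run per class leaves a buffer made of a single class, which a shortest odd cycle then drains. As the resulting word serves all trajectories simultaneously, a single well-placed occurrence of it in the past gives the coupling. We need no comparison of trajectories, no quantitative estimate and no renovation theorem. The result also covers policies that are not sub-additive, such as `Match the Shortest' (see \cite[Section 3]{MBM23}), whenever they are stable.

Several ingredients have been used before. Erasing words, the use of a chordless odd cycle, and the random variable $\kappa$ below come from \cite{MBM23}. Synchronizing words are used in \cite{MM22} to sample matching models with reneging. That the trajectories issued from a positive recurrent state at all past times occupy finitely many states at time $0$ is shown in general by Baccelli, Haji-Mirsadeghi and Murphy \cite{BHM19}. Chemnitz, Engel and Olic\'on-M\'endez \cite{CEO24} show that a positive recurrent chain driven by iid maps has a finite random attractor, which is a single point when trajectories synchronize. Section \ref{subsec:proof} is an elementary instance of this principle, and uses none of these results. Our contribution is the policy-independent word of Proposition \ref{prop:erase}, and the short proof that it makes possible.

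Section \ref{sec:model} recalls the model. Section \ref{sec:coupling} states the theorem, constructs the word, proves the theorem and draws some consequences.

\section{The model}
\label{sec:model}

\subsection{General notation}

The length of a word $w$ is $|w|$, the empty word is $\emptyset$, and $w^k$ is the concatenation of $k$ copies of $w$. Throughout, $G$ is a connected simple graph on a set $\maV$ of $d\ge 2$ \emph{classes}. Two classes are \emph{compatible} if they are adjacent in $G$. In particular, no class is compatible with itself. Let $\W$ be the set of finite words over $\maV$ that do not contain two compatible letters, and set
\[
\W_2=\{w\in\W : |w|\text{ is even}\},\qquad \W_2(r)=\{w\in\W_2 : |w|\le 2r\},\quad r\ge 1 .
\]
Each set $\W_2(r)$ is finite.

\subsection{Formal definition of the model}

Item number $n\in\Z$ has a class $V_n\in\maV$, and carries a list of preferences $\Sigma_n$ from a finite set $\maS$, which the policy may use to randomize its choice. The couples $(V_n,\Sigma_n)$ are iid of law $\mu\otimes\nu$, where $\mu$ has full support.

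The \emph{buffer content} is the word $w\in\W$ that lists the classes of the unmatched items by order of arrival. An \emph{admissible policy} $\phi$ treats an arrival $(v,\sigma)$ as follows.
\begin{itemize}
\item If no letter of $w$ is compatible with $v$, the item is stored and the buffer content becomes $wv$.
\item Otherwise, the item is matched with a stored compatible item, selected as a function of $(w,v,\sigma)$, and the corresponding letter is deleted from $w$.
\end{itemize}
We write $w\odot_\phi(v,\sigma)$ for the new buffer content. Nothing else is assumed about $\phi$.

\section{Coupling from the past}
\label{sec:coupling}

\subsection{Framework}

Each arrival changes the size of the buffer by $\pm1$. As in \cite{MBM23}, we therefore let one unit of time consist of two arrivals. We work on the canonical space of the iid sequence $\omega_n=(V_{2n},\Sigma_{2n},V_{2n+1},\Sigma_{2n+1})$, $n\in\Z$. The shift $\theta$, given by $(\theta\omega)_n=\omega_{n+1}$, is invertible, preserves the probability $\mathbb P$, and is ergodic.

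For $m\le n$ and $w\in\W_2$, let $\Phi_{m,n}(w)\in\W_2$ be the buffer content at time $n$ of the system started from $w$ at time $m$:
\[
\Phi_{m,m}(w)=w,\qquad 
\Phi_{m,n+1}(w)=\bigl(\Phi_{m,n}(w)\odot_\phi(V_{2n},\Sigma_{2n})\bigr)\odot_\phi(V_{2n+1},\Sigma_{2n+1}).
\]
The random map $\Phi_{m,n}$ depends only on $\omega_m,\dots,\omega_{n-1}$. For $l\le m\le n$ and $k\in\Z$,
\[
\Phi_{l,n}(w)=\Phi_{m,n}\bigl(\Phi_{l,m}(w)\bigr),\qquad \Phi_{m,n}(w)\circ\theta^k=\Phi_{m+k,n+k}(w).
\]

An \emph{initial condition} is any $\W_2$-valued random variable $Y$ on this space, and may depend on the whole input. It is \emph{bounded} if $Y\in\W_2(r)$ a.s.\ for some constant $r$. We set
\[
U^{\{Y\}}_n=\Phi_{0,n}(Y),\qquad \tau(Y)=\inf\bigl\{n>0 : U^{\{Y\}}_n=\emptyset\bigr\}.
\]
A \emph{stationary buffer content} is a $\W_2$-valued random variable $U$ that solves
\begin{equation}
\label{eq:stat}
U\circ\theta=\Phi_{0,1}(U)\quad\text{a.s.}
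\end{equation}
The sequence $(U^{\{Y\}}_n)$ converges to $U$ with \emph{strong backwards coupling} if, almost surely,
\[
U^{\{Y\}}_k\circ\theta^{-k}=\Phi_{-k,0}(Y\circ\theta^{-k})=U\quad\text{for all large enough }k .
\]

\subsection{Main result}

Our only assumption is the stability condition of \cite{MBM23}, for the empty initial buffer:
\begin{itemize}
\item[\textbf{(H1)}] The return time $\tau:=\tau(\emptyset)$ is integrable.
\end{itemize}

\begin{theorem}
\label{thm:main}
Let $\phi$ be any admissible policy, and suppose that (H1) holds. Then \eqref{eq:stat} has a solution $U$, which is a.s.\ unique among all $\W_2$-valued random variables. The sequence $(U^{\{Y\}}_n)$ converges to $U$ with strong backwards coupling for every bounded $Y$, and more generally for every $Y$ such that $\tau(Y)$ is integrable.
\end{theorem}

\begin{remark}
\label{rem:compare}
Theorem 1 of \cite{MBM23} is stated for sub-additive $\phi$ and for initial conditions in a class $\mathscr Y_2^\infty$, with the integrability of $\tau(Y)$ as hypothesis. Its proof treats this class as that of the bounded variables. Theorem \ref{thm:main} covers this class, and any larger one on which the hypothesis holds. Two points of formulation deserve mention.

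First, we do not place $U$ itself among the bounded variables, because it is not bounded (Corollary \ref{cor:law}). This is why uniqueness is proved without any restriction.

Second, the hypothesis has to include $Y=\emptyset$, since one non-empty initial buffer is not enough. On the triangle with $\mu=(3/5,1/5,1/5)$, the size of the buffer started from the word $22$ is a random walk with negative drift until it vanishes, so $\tau(22)$ is integrable. Yet the excess of class-$1$ arrivals over all others tends to infinity, and so does the size of any buffer. Hence \eqref{eq:stat} has no solution.
\end{remark}

\subsection{Erasing words}

\begin{proposition}
\label{prop:erase}
Suppose that $G$ is not bipartite, and let $r\ge1$. There is a word $z$ of even length such that, from any buffer content in $\W_2(r)$, arrivals whose classes spell $z$ leave the buffer empty, for any admissible policy and any lists of preferences.
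\end{proposition}

\begin{proof}
Let $a,c_1,\dots,c_{2q}$ be the successive nodes of a shortest odd cycle of $G$. This cycle has no chord, as a chord would create a shorter odd cycle. List all classes as $v_1,\dots,v_d=a$, by non-increasing distance to $a$, and set
\[
x=v_1^{2r}\,v_2^{4r}\cdots v_d^{2^dr},\qquad y=c_1c_2\cdots c_{2q},\qquad z=x\,y^{2^dr}.
\]

\emph{The word $x$ leaves only items of class $a$.} When the $i$-th run $v_i^{2^ir}$ begins, the buffer holds at most $2r+\sum_{j=1}^{i-1}2^jr=2^ir$ items. Each arrival of this run removes an item compatible with $v_i$, as long as there is one, and the run adds no such item. So none is left when the run ends. Now any class $v_j\neq a$ has a neighbor that is closer to $a$, hence a neighbor $v_i$ with $i>j$. The $i$-th run removes all items of class $v_j$, and $x$ brings no more of them afterwards. Thus the buffer content after $x$ is $a^m$, where $m$ is even and $m\le 2^{d+1}r$.

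\emph{The word $y$ turns $a^m$ into $a^{m-2}$ if $m\ge2$, and $\emptyset$ into $\emptyset$.} From $a^m$, the item $c_1$ removes one $a$. For $1\le i<q$, neither $c_{2i}$ nor $c_{2i+1}$ is compatible with $a$, so $c_{2i}$ is stored and then removed by $c_{2i+1}$. Last, $c_{2q}$ removes a second $a$. From $\emptyset$, each $c_{2i-1}$ is stored and then removed by $c_{2i}$.

Therefore the $2^dr$ copies of $y$ that follow $x$ leave the buffer empty.
\end{proof}

\begin{ex}
Let $G$ be the triangle on $\{2,3,4\}$, with a further node $1$ attached to $2$. For $r=1$ and $a=2$, we can take $z=1^2\,3^4\,4^8\,2^{16}\,(34)^{16}$. The buffer is allowed to grow along the way, unlike for the strong erasing words of \cite[Section 4.3]{MBM23}.
\end{ex}

\subsection{Proof of Theorem \ref{thm:main}}
\label{subsec:proof}

We begin with the systems that are started empty.

\begin{proposition}
\label{prop:empty}
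Under (H1), the sequence $\bigl(\Phi_{-k,0}(\emptyset)\bigr)_{k\ge0}$ is a.s.\ eventually constant.
\end{proposition}

\begin{proof}
The graph $G$ is not bipartite. Indeed, if it were, the buffer could be empty only when its two sides have received equally many arrivals. Then $\tau$ would be at least the return time to $0$ of a non-trivial random walk on $\Z$, which has infinite mean.

Since $\sum_{j\ge0}\pr{\tau\circ\theta^{-j}>j}=\esp{\tau}<\infty$, the Borel--Cantelli lemma shows that
\[
\kappa=\sup\{j\ge 0 : \tau\circ\theta^{-j}>j\}
\]
is a.s.\ finite. It depends only on $(\omega_n)_{n<0}$. Start the system empty at time $-k\le 0$, and let $-j$ be the last time between $-k$ and $0$ at which it is empty. Then $\tau\circ\theta^{-j}>j$, so $j\le\kappa$, and the buffer holds at most $2j$ items at time $0$. Hence
\begin{equation}
\label{eq:bound}
|\Phi_{-k,0}(\emptyset)|\le 2\kappa\quad\text{for all }k\ge0 .
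\end{equation}

Fix $r\ge 1$ such that $\pr{\kappa\le r}>0$. Let $z$ be the word given by Proposition \ref{prop:erase}, and $2p$ its length. The event
\[
A=\{\kappa\le r\}\cap\{V_0V_1\cdots V_{2p-1}=z\}
\]
is the intersection of two independent events of positive probability, so $\pr{A}>0$. By ergodicity, for almost every $\omega$ there is an $n\ge p$ such that $\theta^{-n}\omega\in A$. For all $k\ge n$, the bound \eqref{eq:bound} at $\theta^{-n}\omega$ gives $\Phi_{-k,-n}(\emptyset)\in\W_2(r)$. The next arrivals spell $z$, so $\Phi_{-k,-n+p}(\emptyset)=\emptyset$. Thus $\Phi_{-k,0}(\emptyset)=\Phi_{-n+p,0}(\emptyset)$ for all $k\ge n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.} Let $U$ be the eventual value of $\Phi_{-k,0}(\emptyset)$. Letting $k\to\infty$ in the identity $\Phi_{-k,0}(\emptyset)\circ\theta=\Phi_{0,1}\bigl(\Phi_{-k+1,0}(\emptyset)\bigr)$ gives \eqref{eq:stat}.

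\smallskip
\emph{Coupling.} Suppose that $\tau(Y)$ is integrable, so that $\sum_k\pr{\tau(Y)>k/2}<\infty$. By the Borel--Cantelli lemma, a.s.\ $j_k:=k-\tau(Y)\circ\theta^{-k}\ge k/2$ for all large $k$. The system started from $Y\circ\theta^{-k}$ at time $-k$ is empty at time $-j_k$. So, for all large $k$,
\[
\Phi_{-k,0}(Y\circ\theta^{-k})=\Phi_{-j_k,0}(\emptyset)=U .
\]

This applies to every bounded $Y$. Indeed, let $w\in\W_2$ have length $2\ell>0$. On the event $B=\{V_0\cdots V_{2\ell-1}=w\}$, the system started empty stores its first $2\ell$ items, so $\tau=\ell+\tau(w)\circ\theta^\ell$. By independence, $\pr{B}\,\esp{\tau(w)}\le\esp{\tau}$, and hence $\tau(w)$ is integrable. If $Y\in\W_2(r)$ a.s., then $\tau(Y)\le\sum_{w\in\W_2(r)}\tau(w)$ is integrable as well.

\smallskip
\emph{Uniqueness.} For any initial condition $Y$ and any $r\ge 1$, the invariance of $\mathbb P$ under $\theta$ gives
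\[
\pr{U^{\{Y\}}_n\ne U\circ\theta^n}\le\pr{|Y|>2r}+\sum_{w\in\W_2(r)}\pr{\Phi_{-n,0}(w)\ne U}.
\]
Each term of this finite sum tends to $0$ as $n\to\infty$, by the previous step. As $r$ is arbitrary,
\begin{equation}
\label{eq:forward}
\lim_{n\to\infty}\pr{U^{\{Y\}}_n\ne U\circ\theta^n}=0 .
\end{equation}
If $Y$ solves \eqref{eq:stat}, then $U^{\{Y\}}_n=Y\circ\theta^n$ a.s., and the probability in \eqref{eq:forward} equals $\pr{Y\ne U}$ for every $n$. So $Y=U$ a.s.
\end{proof}

\subsection{Consequences}

\begin{corollary}
\label{cor:law}
Under (H1), $\pr{U=w}>0$ for all $w\in\W_2$. Moreover, for every initial condition $Y$, almost surely $U^{\{Y\}}_n=U\circ\theta^n$ for all large $n$.
\end{corollary}

\begin{proof}
We have $U\circ\theta^p=\emptyset$ a.s.\ on $A$, so $\pr{U=\emptyset}>0$. Since $U$ depends only on $(\omega_n)_{n<0}$, for $|w|=2\ell>0$ we get
\[
\pr{U=w}=\pr{U\circ\theta^\ell=w}\ge\pr{U=\emptyset}\,\pr{V_0\cdots V_{2\ell-1}=w}>0 .
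\]
The second claim follows from \eqref{eq:forward}, because two trajectories that meet stay together.
\end{proof}

Finally, the construction of bi-infinite matchings in \cite[Section 5]{MBM23} carries over to all stable admissible policies.

\begin{corollary}
Under (H1), the set $\{n\in\Z : U\circ\theta^n=\emptyset\}$ is a.s.\ unbounded in both directions, and applying $\phi$ between its consecutive points defines a perfect matching of all items. For every bounded $Y$, almost surely, each item has the same partner in this matching as in the system started from $Y\circ\theta^{-k}$ at time $-k$, for all large $k$.
\end{corollary}

\begin{proof}
The first claim follows from $\pr{U=\emptyset}>0$ and ergodicity. By Theorem \ref{thm:main} and stationarity, a.s.\ for every $n\in\Z$ we have $\Phi_{-k,n}(Y\circ\theta^{-k})=U\circ\theta^n$ for all large $k$. Apply this at a time $n$ that precedes the arrival of the given item and satisfies $U\circ\theta^n=\emptyset$. From that time on, the two systems perform the same matches.
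\end{proof}

\end{document}
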